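\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Feedback and Stretched Exponential Relaxation in Supercomputer Job Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the times between job submissions have a stretched exponential tail, in a model that follows every user through submission, queuing, running and decision. The hierarchy of decision makers needs no fine tuning, and by itself gives only a power law $t^{-\theta}$ with $\theta<1$. Job sizes have a stretched exponential tail of exponent $\beta$. Under fair sharing the interarrival exponent is $\alpha=1-\theta$. Under first-in first-out queuing it is $\alpha=\min\{1-\theta,\beta/(\beta+\theta)\}$, and we find the exact leading term of the logarithm of the tail whenever $\beta+\theta\neq1$. This derives the formula $\alpha=1/(1+\tilde\mu_0)$ of Clearwater and Kleban and identifies its free parameter. Within the model it also answers their question whether the two queuing algorithms have the same exponent: they do if and only if $\beta+\theta\ge1$.
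\end{abstract}

\maketitle

A supercomputer is fed by its own output. A user submits a job, waits for it to run, studies the results, and collects whatever approvals the next job needs. The stream of submissions therefore depends both on the organization around the machine and on the algorithm that schedules it.

Clearwater and Kleban \cite{ck} measured the time $T$ between submissions on two ASCI machines. They found Kohlrausch's law \cite{kohlrausch}, $\Pr(T>t)\approx\exp[-(t/\tau)^\alpha]$, with $\alpha=0.57$ and $0.61$. To explain it they adapted the hierarchically constrained dynamics of Palmer \emph{et al.} \cite{palmer}, in which level $n$ has weight $w_n$ and relaxation time $\tau_n$, with $\tau_{n+1}=2^{\mu_n}\tau_n$ and
\begin{equation}\label{phi}
\phi(t)=\sum_n w_n e^{-t/\tau_n}.
\end{equation}
For $w_n\propto\lambda^{-n}$ and $\mu_n=\mu_0/n$, a steepest descent estimate gives a stretched exponential with
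\begin{equation}\label{ckalpha}
\alpha=1/(1+\tilde\mu_0),\qquad \tilde\mu_0=\mu_0\ln2 .
\end{equation}
This account leaves three gaps. The choice $\mu_n\propto1/n$ is tuned, and $\tilde\mu_0$ is read off from the data it should explain. The function $\phi$ is identified with the law of the pooled submissions, although pooling many independent users with finite mean delays gives a Poisson stream. Finally, the queue plays no part in the calculation, so it was left open whether a first-in first-out (FIFO) machine would show the exponent seen under Fair Share.

The closest earlier theory concerns agents that do not interact. Independent defects with infinite mean waiting times produce Kohlrausch relaxation \cite{sm,ks}, and superposed independent renewal processes with infinite mean have Weibull waiting times \cite{mitov}. Feedback between users and schedulers has been studied by simulation \cite{shmueli,zakay}. The effect of scheduling on tails is well understood for response times in open queues \cite{boxma}, where the arrivals are given in advance. We know of no tail asymptotics for the arrivals themselves when infinite mean users are coupled through a FIFO queue. In this paper we obtain them, and show that the coupling can change the exponent.

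In our model each user has at most one job in the machine. When it finishes, the user stays away for a delay $D$ and then submits again. The delay is set by the hierarchy, so $\Pr(D>t)=\phi(t)$ as in Eq.~(\ref{phi}), with $\sum w_n=1$ and $\tau_n\ge\tau_0>0$. We assume only that
\begin{equation}\label{theta}
\phi(t)\asymp t^{-\theta}\quad(t\ge1),\qquad 0<\theta<1,
\end{equation}
where $\asymp$ means that the ratio stays between positive constants. The untuned hierarchy $\mu_n=\mu$, $w_n\propto\lambda^{-n}$ with $1<\lambda<2^\mu$ is an example, with $\theta=\ln\lambda/(\mu\ln2)$. Put $m(t)=\int_0^t\phi\asymp t^{1-\theta}$.

A job needs the whole machine for a time $B$ of mean $b$. We assume a minimum job size and take it as the unit of time, so $B\ge1$. Job sizes were also reported to be stretched exponential \cite{ck}, and we assume
\begin{equation}\label{beta}
-\ln\Pr(B>y)\sim(y/\tau_B)^\beta,\qquad\beta>0 .
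\end{equation}
All sizes and delays are independent. The users who are away at time $0$ make their \emph{first submissions} at the points of a Poisson process of intensity $\nu\phi(x)\,dx$ on $x>0$. This is the equilibrium population for a submission rate $\nu$. It is infinite, but only about $t^{1-\theta}$ users appear in a time $t$. We assume that the load $\rho=\nu b$ is less than $1$.

We compare two algorithms. Under \emph{fair sharing}, the processor sharing idealization of Ref.~\cite{kay}, the users present get equal shares of the machine. There is then an explicit stationary state, in which we compute $\Pr(T>t)$. Under FIFO we start with an empty machine. We divide the expected number of submissions in $(0,S]$ that are followed by a gap longer than $t$ by the expected number of all submissions in $(0,S]$. The symbol $\Pr(T>t)$ stands for either the upper or the lower limit of this ratio as $S\to\infty$, and our results hold for both.

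\medskip\noindent\textbf{Theorem.} \emph{As $t\to\infty$ the following hold.}

\emph{(i) Under fair sharing,}
\begin{equation}\label{ps}
\Pr(T>t)=(1-\rho)\,\phi(t)\,e^{-\nu m(t)}\,[1+O(t^{-\theta})].
\end{equation}

\emph{(ii) Under FIFO with $\beta+\theta<1$,}
\begin{equation}\label{fifo}
-\ln\Pr(T>t)\sim\Phi(t):=\min_{y\ge0}\big[(y/\tau_B)^\beta+\nu t\phi(y)\big]\asymp t^{\beta/(\beta+\theta)} .
\end{equation}

\emph{(iii) Under FIFO, $-\ln\Pr(T>t)\sim\nu m(t)$ if $\beta+\theta>1$, and $-\ln\Pr(T>t)\asymp t^{1-\theta}$ if $\beta+\theta=1$.}
\medskip

Equation~(\ref{fifo}) has a simple reading. A job that has held the machine for a time $y$ has kept every arriving user waiting, and the submission rate has fallen to about $\nu\phi(y)$. The first term is the cost of such a job and the second is the cost of a lull at the reduced rate. The work lies in showing that nothing is cheaper.

Below, $C$ and $c$ are positive constants that never depend on the position of a time window. The density $f=-\phi'$ is nonincreasing, so $f(r)\le2\phi(r/2)/r\le C\phi(r)/r$ for $r\ge2$. The function
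\[
p_\ell(r)=\phi(r)-\phi(r+\ell)
\]
is nonincreasing, has integral $m(\ell)$, and is at most $C\ell(1+r)^{-1-\theta}$.

Part (i) follows from the classical product form for processor sharing and infinite server nodes with general service laws \cite{kelly,barbour}. Fix $L$. Let users with $D>L$ leave for good, and let outsiders arrive at rate $\nu\phi(L)$. This is an open network with flow $\nu$ through the machine. In its stationary state the machine holds $n$ jobs with probability $(1-\rho)\rho^n$, and their remaining sizes are independent with density $\Pr(B>y)/b$. Independently, the pending returns are Poisson with intensity $\nu[\phi(x)-\phi(L)]$ on $(0,L)$. Together with the outsiders this makes $\nu\phi(x)$, so for a time $L$ the network coincides with our model. Since $L$ is arbitrary, our model is stationary when the machine starts in this state.

By the arrival theorem \cite{kelly}, a submitting user finds the others in the same state. Let $x_0,\dots,x_n$ be the times at which the new job and the $n$ others would finish if nothing else arrived. With $\phi=1$ on negative arguments,
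\[
\Pr(T>t)=e^{-\nu m(t)}\sum_{n\ge0}(1-\rho)\rho^n\,\E\prod_{i=0}^n\phi(t-x_i).
\]
For $n=0$ the expectation is $\E\phi(t-B)=\phi(t)[1+O(1/t)]$. Every $x_i$ is at most the total work in the machine, which has finite variance. The remaining terms therefore sum to at most $\phi(t/2)^2+O(t^{-2})$. This proves Eq.~(\ref{ps}).

FIFO has no such product form, and the rest of the proof concerns it. Job $k$ is submitted at $a_k$, starts at $\sigma_k$ and finishes at $d_k=\sigma_k+B_k$. Its user returns at $d_k+D_k$. We reveal the first submissions and then $B_1,D_1,B_2,D_2,\dots$ in turn, so that $a_k$ and $\sigma_k$ are known before $B_k$. Let $A(x,y]$ and $N(x,y]$ count submissions and completions in $(x,y]$, and let $Q(y)$ be the number of jobs present. We first study the gap probability
\[
G_s(t)=\Pr\{A(s,s+t]=0\}.
\]
Until the end of Lemma 2 we also allow each submission to be \emph{discarded}, its user leaving for good. The probability of this may depend on the time of the submission and on that of the completion which led to it. Discarded submissions count in $A$ but are not jobs.

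Completions are at least one unit apart, so for nonincreasing $\psi\ge0$,
\begin{equation}\label{spacing}
\sum_{d_k\le x}\psi(x-d_k)\le\psi(0)+\int_0^\infty\psi .
\end{equation}
The same holds for the $\sigma_k$. Hence the remaining size of the job running at any fixed time exceeds $z$ with probability at most $\sum_{i\ge0}\Pr(B>z+i)$. The later jobs have independent sizes, and at most $r+1$ of them start within a time $r$. The maximal moment inequality for sums of independent variables then gives, for every $p\ge2$,
\begin{equation}\label{service}
\big\|\,bN(x-r,x]-\mathrm{busy}(x-r,x]\,\big\|_p\le C_p(1+r)^{1/2}.
\end{equation}
Here $\mathrm{busy}$ is the time spent working, and the machine is idle at negative times.

Let $U(x)=\sum_{n\ge0}\Pr(D_1+\dots+D_n\le x)$ be the renewal function. It has a unit atom at $0$ and a density $u$. A mixture of exponentials has decreasing failure rate, and Brown \cite{brown} proved that $u$ is then nonincreasing. In particular $u\le f(0)$ and $U(x+\ell)-U(x)\le U(\ell)$. The renewal equation reads
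\begin{equation}\label{renewal}
U(x)-\E U(x-D)=\one_{x\ge0},\qquad \int_0^x\phi(z)U(x-z)\,dz=x .
\end{equation}
The second form, taken at $2x$, gives $U(x)\le2x/m(x)\le C(1+x)^\theta$.

For a bounded $\psi$ that vanishes at large arguments, put $\bar\psi(z)=\E\psi(z+D)$ and
\[
M(\psi)=\sum_{\text{first }a}\psi(a)-\nu\int_0^\infty\phi\psi+\sum_k\big[\psi(d_k+D_k)-\bar\psi(d_k)\big].
\]
This is a compensated Poisson sum plus a martingale. Suppose that $0\le\psi\le h$ and that the total conditional variance is surely at most $v$. Then $\E M=0$, $\E M^2\le v$, and the inequalities of Bernstein and Freedman \cite{freedman} give
\begin{equation}\label{freedman}
\Pr(|M(\psi)|>z)\le4\exp[-cz^2/(v+hz)] .
\end{equation}
Let $\psi$ be the indicator of an interval of length $\ell$. By Eq.~(\ref{spacing}), its compensator is at most $C(1+\ell)$ and we may take $v=C[1+m(\ell)]$. In particular $\|A(x,x+\ell]\|_2\le C(1+\ell)$.

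Now define
\[
Z(y)=M\big(U(y-\cdot)\big),\qquad V(y)=Q(y)+\int_0^yu(y-z)Q(z)\,dz .
\]
We have $V(y)=\sum_k[U(y-a_k)-U(y-d_k)]$, so Eq.~(\ref{renewal}) gives the exact identity
\begin{equation}\label{identity}
N(0,y]=\nu y+Z(y)-V(y)-\sum_{\text{discarded }a}U(y-a).
\end{equation}
Thus $Z$ is the noise in the throughput and $V$ is the throughput lost to time spent in the machine. Let $V_x$ be defined like $V$, but with $Q$ set to zero up to time $x$. For $y>x$,
\begin{align}
V(y)-V(x)&=V_x(y)-R_x(y),\qquad Q(y)=V_x(y)-\E_DV_x(y-D),\label{split}\\
R_x(y)&=Q(x)+\int_0^x[u(x-z)-u(y-z)]Q(z)\,dz ,\nonumber
\end{align}
where $\E_D$ averages over an independent delay only. Since $u$ is nonincreasing, $R_x$ is nonnegative and nondecreasing, and $\E R_x(y)\le U(y-x)\sup_{z\le x}\E Q(z)$.

\medskip\noindent\textbf{Lemma 1.} \emph{The increment $Z(y)-Z(x)$ has mean zero and variance at most $C(1+y-x)^{1+\theta}$. For fixed $\epsilon>0$, the oscillation of $Z$ on an interval of length $L\ge1$ exceeds $\epsilon L$ with probability at most $C\exp(-cL^{1-\theta})$.}
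\medskip

We first show that if $\chi=\psi-\bar\psi\ge0$, then Eq.~(\ref{freedman}) holds with $v=Ch\int_0^\infty\chi$. The Poisson part has variance $\nu\int\phi\psi^2\le\nu h\int\phi\psi=\nu h\int\chi$. For the martingale, let $\mathrm{var}(z)$ be the variance of $\psi(z+D)$. If $z-1\le z'\le z$, the density of $z+D$ is at most $e^{1/\tau_0}$ times that of $z'+D$, so $\mathrm{var}(z)\le e^{1/\tau_0}\mathrm{var}(z')$. The intervals $(d_k-1,d_k]$ are disjoint, whence
\[
\sum_k\mathrm{var}(d_k)\le C\int_0^\infty\mathrm{var}\le C\int_0^\infty(\psi^2-\bar\psi^2)\le2Ch\int_0^\infty\chi .
\]
For $Z(y)-Z(x)$ we have $h=U(y-x)$ and $\chi=\one_{(x,y]}$. This gives the variance. A union bound in Eq.~(\ref{freedman}) gives the oscillation over integer times.

For an integer $j$ and $j\le y\le j+1$,
\[
Z(y)-Z(j)=M(\one_{(j,y]})+\int_j^yM\big(u(z-\cdot)\big)\,dz .
\]
The first term is at most $|M(\one_{(j,j+1]})|+C$ in modulus. For the integrand, $h=f(0)$ and $\chi=f(z-\cdot)$. By Eq.~(\ref{freedman}) and Jensen's inequality, the oscillation on a unit interval has a uniformly bounded exponential moment. A second union bound proves Lemma 1.

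The next step shows that the queue is stable, although the users remember an arbitrarily distant past.

\medskip\noindent\textbf{Lemma 2.} \emph{There is a constant $q$ such that $\E Q(y)\le q$ for all $y$ and all discarding rules.}
\medskip

Fix $S$, let $\bar q=\sup_{y\le S}\E Q(y)<\infty$, and take $y\le S$. Let $\omega$ be the age of the busy period in progress at $y$, with $\omega=0$ if the machine is idle. Let $\ell$ run over $1,2,4,\dots$. If $\omega\ge\ell$, the machine is busy on $(y-\ell,y]$. Equations~(\ref{identity}) and (\ref{split}) give
\[
N(y-\ell,y]\le\nu\ell+Z(y)-Z(y-\ell)+R_{y-\ell}(y).
\]
Since $\nu<1/b$, one of $\ell/b-N$, the increment of $Z$, and $R$ must be at least $c\ell$. By Eq.~(\ref{service}), Lemma 1 and Markov's inequality,
\begin{equation}\label{age}
\Pr(\omega\ge\ell)\le C(1+\bar q)\,\ell^{\theta-1}.
\end{equation}

We next show that a long busy period cannot build a large queue. Choose $\kappa$ with $\max(\frac12,\theta)<\kappa<1$, and set
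\[
\gamma=\tfrac12(1+\kappa)-\theta,\qquad \Delta(r)=\ell^{(1-\kappa)/2}(1+r)^\kappa .
\]
Then $(1-\theta)/2<\gamma<1-\theta$. Let $j$ range over the nonnegative integers in $[y-2\ell-1,y]$. Outside an event of probability $C\ell^{-3}$, two bounds hold for all these $j$. First, $M(\one_{(j,y]})\le\ell^\gamma$, by Eq.~(\ref{freedman}). Second, for $x=j$ or $x=y$ and all $r\ge0$,
\begin{equation}\label{Delta}
|bN(x-r,x]-\mathrm{busy}(x-r,x]|\le C\Delta(r).
\end{equation}
This follows from Eq.~(\ref{service}) with large $p$ and a union bound over integer $r$. Rounding $r$ changes the left side by $O(1)$.

Suppose that these bounds hold and $\ell\le\omega<2\ell$. Take $j<y-\omega\le j+1$ and put $L=y-j$. The machine empties before time $j+1$, so $Q(j)\le1$. Writing out $A(j,y]-N(j,y]$ gives
\[
Q(y)\le1+M(\one_{(j,y]})+\nu\int_j^y\phi+\sum_{d_k\le j}p_L(j-d_k)-\sum_{j<d_k\le y}\phi(y-d_k).
\]
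We have $\mathrm{busy}(j-r,j]\le\min(r,j)$, and $\mathrm{busy}(y-r,y]\ge r-1$ for $r\le L$. Summation by parts with Eq.~(\ref{Delta}) therefore yields
\begin{align*}
\sum_{d_k\le j}p_L(j-d_k)&\le\frac1b\Big[m(L)-\int_j^y\phi\Big]+C\Big[\Delta(0)+\int_0^\infty\Delta'p_L\Big],\\
\sum_{j<d_k\le y}\phi(y-d_k)&\ge\frac{m(L)}b-C\Big[\Delta(0)+\int_0^L\Delta'\phi\Big].
\end{align*}
Both error terms are $O(\ell^{(1-\kappa)/2}L^{\kappa-\theta})=O(\ell^\gamma)$. The terms in $m(L)$ cancel and $\nu<1/b$, so $Q(y)\le C\ell^\gamma$.

Whenever $\omega<2\ell$ we have $Q(y)\le A(y-2\ell,y]$. By the Cauchy--Schwarz inequality the exceptional event contributes $O(\ell^{-1/2})$ to $\E Q(y)$, and the event $\omega<1$ contributes $O(1)$. With Eq.~(\ref{age}),
\[
\bar q\le C+C\sum_\ell\ell^\gamma\min\{1,(1+\bar q)\ell^{\theta-1}\}\le C(1+\bar q)^{\gamma/(1-\theta)} .
\]
The last exponent is below $1$, so $\bar q$ is bounded independently of $S$. This proves Lemma 2.

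From now on nothing is discarded. Lemma 2 and Eqs.~(\ref{identity}) and (\ref{split}) give
\begin{equation}\label{mean}
|\E N(x-r,x]-\nu r|\le qU(r)\qquad(0\le r\le x),
\end{equation}
and so $\E A(0,S]\sim\nu S$. We can now compare the gaps with those of users who never wait.

\medskip\noindent\textbf{Lemma 3.} \emph{For all $s,t>0$,}
\[
\Pr\{Q(s)=0,\ A(s,s+t]=0\}\le e^{-\nu m(t)},\qquad G_s(t)\ge\phi(t)^q\,e^{-\nu m(t)} .
\]

We use Doob's change of measure \cite{doob}. Put $I=(s,s+t]$. Let $g(z)$ be the probability that a renewal process started at $z$, with steps $D$, has no later point in $I$. For $z\le s$, a decomposition at the last point in $I$ gives
\[
1-g(z)=\int_Iu(y-z)\phi(s+t-y)\,dy .
\]
Thus $g$ is nonincreasing on $[0,s]$, with $g(s)=\phi(t)$. Also $g\ge\phi(t)$ on $I$, and $g=1$ beyond $I$. Let $g^+$ equal $g$ off $I$ and zero on $I$, so that $g(z)=\E g^+(z+D)$. Equation~(\ref{renewal}) gives $\phi+\phi*u=1$, and hence $\int_0^\infty\phi\,(1-g^+)=m(t)$.

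Define a new law, marked by a tilde. The first submissions have intensity $\nu\phi g^+$, and the delay after a completion at $d$ has density $f(r)g^+(d+r)/g(d)$. No submission then falls in $I$. In the likelihood ratio each submission at $a$ contributes $1/g(a)$ and each completion at $d$ contributes $g(d)$. Only finitely many factors differ from $1$. For any event $F$,
\begin{equation}\label{tilt}
\Pr\{F,\ A(I)=0\}=e^{-\nu m(t)}\,\tilde\E\Big[\one_F\prod_{a_k\le s}\frac{g(d_k)}{g(a_k)}\Big].
\end{equation}
If $Q(s)=0$, every factor is at most $1$, which gives the first bound.

In general $g(d_k)\ge g(\min(d_k,s))$, so the product is at least $\exp[-\int_0^sQ\,d(-\ln g)]$. Up to time $s$ the new law is the old one with discarding. A first submission at $a$ is kept with probability $g(a)$, and a return at $a$ after a completion at $d$ is kept with probability $g(a)/g(d)\le1$. Lemma 2 applies, and Jensen's inequality gives the second bound. This proves Lemma 3.

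Lemma 3 already yields the estimates of part (iii) for $G_s(t)$. The lower bound on $G_s(t)$ is immediate. For the upper bound, fix $0<\epsilon\le\frac12$ and an integer $n$, and put $\beta'=\min(\beta,1)$. If $A(I)=0$, one of three things happens:
the machine is empty at $s+\epsilon t$;
or $n$ jobs finish in $(s,s+\epsilon t]$ and each is followed by a delay above $t/2$;
or the remaining size at $s$ and the next $n$ sizes add up to at least $\epsilon t$.
In the last case we use the subadditivity of $y^{\beta'}$ and $\E\exp(cB^{\beta'})<\infty$. The result is
\begin{equation}\label{three}
G_s(t)\le e^{-\nu m((1-\epsilon)t)}+\phi(t/2)^n+C^{n+1}e^{-c(\epsilon t)^{\beta'}} .
\end{equation}
If $\beta+\theta>1$, take $n=\lceil m(t)\rceil$. The last two terms are negligible, and $m((1-\epsilon)t)\ge(1-\epsilon)m(t)$. Thus $-\ln G_s(t)\sim\nu m(t)$ uniformly in $s$. If $\beta+\theta=1$, take $n$ to be a small multiple of $t^\beta$, which gives $-\ln G_s(t)\asymp t^{1-\theta}$.

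Assume now that $\beta+\theta<1$. The main step is to show that, at the relevant cost, only long jobs can depress the throughput. Consider a window $W=[s-KY,s]$. Call a job \emph{long} if it runs for more than $\delta Y$ inside $W$. Let $\Gamma(x,y]$ be the time given to long jobs in $(x,y]\subset W$, and let $\Gamma$ be the total over $W$.

\medskip\noindent\textbf{Lemma 4.} \emph{For $K\ge1$ and $0<\epsilon<1$ there is $\delta>0$ such that, for all large $Y$ and all $s\ge(K+2)Y$, with probability at least $1-\exp(-KY^\beta)$,}
\begin{equation}\label{flux}
N(s-r,s]\ge\nu(r-\Gamma-\epsilon Y)\qquad\text{\emph{for all} }0\le r\le KY .
\end{equation}

Put $\eta=\nu\epsilon/(K+2)$. Choose $\zeta\in(0,1)$ so small that $L=\zeta Y$ satisfies $5m(L+1)+1<\eta m(Y)$ for large $Y$. Put $\epsilon_1=\eta\zeta/3$. We claim that the following three statements hold with the required probability.

(a) The oscillation of $Z$ on $W$ is at most $\epsilon_1Y$.

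(b) If $y\in W$ and $Q(y)\ge\eta m(Y)$, the machine is busy throughout $[y-L,y]$.

(c) If the machine is busy on $(z,y]\subset W$, then $N(z,y]\ge\nu(y-z-\Gamma(z,y])-\epsilon_1Y$.

Statement (a) follows from Lemma 1, because $1-\theta>\beta$.

For (b), let $X_j$ be the number of users who are away at the integer time $j$ and submit in $(j,j+L+1]$. By Eq.~(\ref{spacing}) and $\nu<1$, its compensator is at most $2m(L+1)+1$. Hence $\E e^{X_j}\le\exp\{(e-1)[2m(L+1)+1]\}$, and $X_j>5m(L+1)$ has probability at most $C\exp(-cY^{1-\theta})$. We exclude this for the $O(Y)$ relevant values of $j$. Suppose the machine is empty at some $y_0\in[y-L,y]$, and take $j=\lfloor y_0\rfloor$. At most one job finishes in $(j,y_0]$, so $Q(y)\le X_j+1<\eta m(Y)$.

For (c) we use a standard truncation \cite{nagaev}. Choose $c_0$ with $\E[B^2\exp(c_0B^\beta)]<\infty$. Put $\hat B=\min(B,\delta Y)$ and $\xi=c_0(\delta Y)^{\beta-1}$. Since $\xi\hat B\le c_0B^\beta$, we have $\E e^{\xi\hat B}\le1+\xi b+C\xi^2$. A given block of $n\le KY+1$ consecutive jobs therefore has $\sum\hat B_i>nb+\epsilon_1Y/2$ with probability at most
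\[
\exp\big[-\tfrac12c_0\epsilon_1\delta^{\beta-1}Y^\beta+O(Y^{2\beta-1})\big].
\]
For a small enough $\delta\le\epsilon_1/4$ this is below $\exp(-2KY^\beta)$. We exclude it for the $O(Y^2)$ blocks among the first $KY+1$ jobs to start after $s-KY$. At most two jobs are cut by the ends of $(z,y]$, and each is either long or takes at most $\delta Y$ of it. Hence $y-z-\Gamma(z,y]\le bN(z,y]+\epsilon_1Y$. As $\nu<1/b\le1$, this gives (c).

The rest is a deterministic maximum principle. Fix $x\in W$ and put
\[
H(y)=V(y)-V(x)-\nu\Gamma(x,y]-\eta(y-x).
\]
This function is right continuous and $H(x)=0$. Suppose that it reaches or exceeds $\eta Y$ in $(x,s]$, and let $y$ be the first time it does. We use Eq.~(\ref{split}) and the monotonicity of $R_x$. For $x<z\le y$ they give $V_x(y)-V_x(z)\ge\eta(y-z)$. For $z\le x$ they give $V_x(y)-V_x(z)=V_x(y)\ge\eta Y$. Therefore
\[
Q(y)=\E_D[V_x(y)-V_x(y-D)]\ge\eta\,\E\min(D,Y)=\eta m(Y).
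\]
By (b) the machine is busy on $(z,y]$ with $z=\max(x,y-L)$. Equation~(\ref{identity}), (a) and (c) then give
\[
H(y)-H(z)\le2\epsilon_1Y-\eta(y-z).
\]
If $z=x$, this says $H(y)<\eta Y$. If $z=y-L$, it says $H(y)<H(z)$. Both contradict the choice of $y$. Hence $H(s)<\eta Y$, and Eq.~(\ref{identity}) gives $N(x,s]\ge\nu(s-x-\Gamma)-\eta(K+2)Y$. This proves Lemma 4.

We now prove the estimate of part (ii) for $G_s(t)$. Set $Y=t^{1/(\beta+\theta)}$, so that $t=o(Y)$ and $t\phi(Y)\asymp Y^\beta$. It follows from Eq.~(\ref{theta}) that $\Phi(t)\asymp Y^\beta$ and that any minimizer in Eq.~(\ref{fifo}) is of order $Y$.

For the upper bound, put $\Lambda=\sum_{d_k\le s}p_t(s-d_k)$ and $\xi=(1-\epsilon)\tau_B^{-\beta}$. Let $O_k$ be the time for which job $k$ runs in $W$. Given what is revealed before $D_k$, the factor
\[
\one\{d_k+D_k\notin I\}\exp[\,p_t(s-d_k)\one\{d_k\le s\}]
\]
has mean at most $1$, because $(1-p)e^p\le1$. Given what is revealed before $B_k$, the factor $\exp(\xi O_k^\beta\one\{k\text{ long}\})$ has mean at most $1+e_k$, where
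\[
e_k=\one\{\sigma_k\le s\}\,\E_B\big[e^{\xi B^\beta};\,B>\delta Y+(s-KY-\sigma_k)_+\big].
\]
The $\sigma_k$ are at least one unit apart and $\E[Be^{\xi B^\beta}]<\infty$. So $\sum e_k$ is bounded by a deterministic quantity that tends to zero with $1/Y$. We multiply the factors over $k\le s+1$ and use $\sum_{\rm long}O_k^\beta\ge\Gamma^\beta$. For large $t$,
\begin{equation}\label{super}
\E\big[\one\{A(I)=0\}\exp(\Lambda+\xi\Gamma^\beta)\big]\le2 .
\end{equation}

Suppose that Eq.~(\ref{flux}) holds, and put $y=\Gamma+2\epsilon Y$. Summation by parts and $t\le\epsilon Y$ give
\[
\Lambda\ge\nu\int_{\Gamma+\epsilon Y}^{KY}p_t\ge\nu t\,[\phi(y)-\phi(KY)].
\]
Since $\Gamma^\beta\ge y^\beta-(2\epsilon Y)^\beta$, we obtain
\[
\Lambda+\xi\Gamma^\beta\ge(1-\epsilon)\Phi(t)-C(\epsilon^\beta+K^{-\theta})Y^\beta ,
\]
with $C$ independent of $\epsilon$ and $K$. Insert this in Eq.~(\ref{super}) and add the exceptional probability $\exp(-KY^\beta)$. As $\epsilon$ and $1/K$ can be arbitrarily small, $\limsup_{s\to\infty}G_s(t)\le\exp\{-[1-o(1)]\Phi(t)\}$.

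For the lower bound, let $y$ be a minimizer in Eq.~(\ref{fifo}) and put $x=s-y$. Let $F$ be the event that no first submission falls in $I$ and that no completion up to time $x$ leads directly to a submission in $I$. Let $k$ be the first index with $d_k>x$. The variables $D_k$ and $B_{k+1}$ are independent of $F$. If $F$ occurs and both exceed $y+t$, then $A(I)=0$. Thus
\[
G_s(t)\ge\phi(y+t)\Pr(B>y+t)\Pr(F).
\]

Given the history observed up to time $x$, the users who are away return independently. One who has been away since $d_i$ returns in $I$ with probability $p_t(s-d_i)/\phi(x-d_i)\le Ct/y=o(1)$. That user was still away at $x$ with probability $\phi(x-d_i)$. Jensen's inequality therefore gives
\[
-\ln\Pr(F)\le\nu t\phi(s)+[1+o(1)]\,\E\sum_{d_i\le x}p_t(s-d_i).
\]
The first term vanishes as $s\to\infty$. By Eq.~(\ref{mean}) and summation by parts, the expectation is at most
\[
\nu\int_y^\infty p_t+q\int_{[0,\infty)}p_t(y+r)\,U(dr)\le\nu t\phi(y)+Ct/y .
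\]
With Eq.~(\ref{beta}) we conclude that $\liminf_{s\to\infty}G_s(t)\ge\exp\{-[1+o(1)]\Phi(t)\}$.

It remains to pass from $G_s$ to the interarrival times. Let $n_S(t)$ be the expected number of submissions in $(0,S]$ that are followed by a gap longer than $t$. A gap longer than $t+1$ contains a unit interval of times $s$ with $A(s,s+t]=0$. For $t'>t$, the times $s$ with $A(s,s+t]=0<A(s,s+t']$ lie in gaps longer than $t$ or before $a_1$, and fill a length at most $t'$ of each. Hence
\[
n_S(t+1)\le\int_0^{S+1}G_s(t)\,ds,\qquad t'[n_S(t)+1]\ge\int_0^S[G_s(t)-G_s(t')]\,ds .
\]
In all three FIFO regimes we have shown that $-\ln G_s(t)\asymp t^\alpha$ in the limit of large $s$. If $t'$ is a large fixed multiple of $t$, then $G_s(t')$ is negligible against $G_s(t)$. Divide by $\E A(0,S]\sim\nu S$ and let $S\to\infty$. The functions $m$ and $\Phi$ are concave and increasing, so a unit shift of $t$ does not change their asymptotics. This completes the proof of the Theorem.

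When $\phi(t)\sim(\tau_D/t)^\theta$, both expressions reduce to Kohlrausch's form:
\[
\nu m(t)\sim\frac{\nu\tau_D^\theta}{1-\theta}\,t^{1-\theta},\qquad
\Phi(t)\sim\Big(1+\frac\beta\theta\Big)\Big[\frac\theta\beta\Big(\frac{\tau_D}{\tau_B}\Big)^\theta\nu t\Big]^{\beta/(\beta+\theta)} .
\]
The substitution $n\ln\lambda=(y/\tau_B)^\beta$ then turns Eq.~(\ref{fifo}) into the saddle point problem of the tuned hierarchy of Ref.~\cite{ck}, as Table~\ref{tab} shows. So Eq.~(\ref{ckalpha}) holds for FIFO with $\tilde\mu_0=\theta/\beta$ when $\beta+\theta<1$. The queue produces the tuning that previously had to be assumed. Moreover, $\theta$ and $\beta$ can be measured from individual delays and job sizes, without looking at interarrival times.

\begin{table}
\caption{\label{tab}Correspondence between the tuned hierarchy and a FIFO machine with $\beta+\theta<1$.}
\begin{ruledtabular}
\begin{tabular}{lll}
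 & Tuned hierarchy & FIFO with feedback\\ \hline
Slow mode & Level $n$ & Machine held for a time $y$\\
Weight & $\lambda^{-n}$ & $\exp[-(y/\tau_B)^\beta]$\\
Relaxation time & $\tau_0n^{\tilde\mu_0}$ & $1/[\nu\phi(y)]$\\
Stretching parameter & $\tilde\mu_0$, fitted & $\theta/\beta$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The Theorem also shows which features of a scheduler matter. A rule that only reorders waiting jobs, without idling, preempting or looking at sizes, gives the same law of submissions as FIFO, because the users are interchangeable. What changes the exponent is whether one job can hold up all the others. Part (iii) uses only an upper bound on the tail of $B$, so a hard limit on run times restores $\alpha=1-\theta$, as sharing does. For illustration, reading the measured $\alpha=0.57$ through Eq.~(\ref{ps}) gives $\theta=0.43$. The same users on a FIFO machine would show the same exponent if $\beta\ge0.57$, but $\alpha\approx0.41$ if $\beta=0.3$.

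These are statements about an idealized machine, and we have not tested them against logs. The model has one resource, no backfilling, no daily cycle, and an unbounded pool of users. For FIFO we have not found the prefactor, or the constant in the exponent on the line $\beta+\theta=1$.

In conclusion, an untuned hierarchy of decision makers, closed into a loop through the machine, provably gives stretched exponential interarrival times. The exponent is $1-\theta$ under fair sharing and $\min\{1-\theta,\beta/(\beta+\theta)\}$ under FIFO. The two algorithms therefore have the same exponent exactly when $\beta+\theta\ge1$, and otherwise FIFO has the heavier tail.

\end{document}
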